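\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\F}{\mathbf F}
\newcommand{\A}{\mathbf A}
\newcommand{\PP}{\mathbf P}
\newcommand{\sU}{\mathcal U}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\title[Curves through a point at infinity]{Curves through a point at infinity
and the Brauer--Manin obstruction for sums of cubes}
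\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene and Wittenberg proved that the Brauer--Manin obstruction
never rules out an integer solution of $x^3+y^3+2z^3=a$, nor one of
$x^3+y^3+z^3=a$ when $a\not\equiv\pm4 \pmod 9$. We give a short proof, for all
$a\neq0$, in which no Brauer class is written down and no local symbol is
computed.
\end{abstract}

\maketitle

\section{Introduction}

In rational numbers, the equations $x^3+y^3+z^3=a$ and $x^3+y^3+2z^3=a$ can be
solved by formula. For the first this goes back to Ryley in 1825. A convenient
form of his result (see \cite{Ric} and the introduction of \cite{Man}) is the
identity
\begin{equation}\label{eq:ryley}
(w^3-1)^3+(1+3w-w^3)^3+(3w+3w^2)^3=9w\,(1+w+w^2)^3 .
\end{equation}
For the second one has the equally classical identity
\begin{equation}\label{eq:six}
(w+v)^3+(w-v)^3+2(-w)^3=6wv^2 .
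\end{equation}

Solving them in integers is much harder. The only known restriction on~$a$ is
that a sum of three cubes is never congruent to $\pm4$ modulo~$9$, and for sums
of three cubes Heath-Brown \cite{HB} conjectured that there is no other.

Reciprocity laws are a possible source of further restrictions. Let $\sU$ be an
affine scheme of finite type over $\Z$, with generic fibre~$U$. A family of
points $M_p\in\sU(\Z_p)$, indexed by the places of~$\Q$ (with $\Z_\infty=\R$),
is \emph{orthogonal} to $\alpha\in\Br(U)$ if the finite sum
$\sum_p\inv_p\alpha(M_p)\in\Q/\Z$ is zero. If no family is orthogonal to all of
$\Br(U)$, then $\sU(\Z)$ is empty, and one says that there is a Brauer--Manin
obstruction (see \cite[\S1]{CTX}). Colliot-Th\'el\`ene and Wittenberg
\cite[Th.~4.1]{CTW} proved that, for the two equations above, this obstruction
excludes no further value of~$a$. The purpose of this note is to give a simpler
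proof of their theorem.

Their proof finds generators of $\Br(U)/\Br(\Q)$ and evaluates them. Finding
them relies on earlier computations for projective diagonal cubic surfaces, on
Cremona's tables, on V\'elu's formulae and on the construction of a
transcendental quaternion algebra. Evaluating them relies on Gabber's absolute
purity theorem and on a calculation of dyadic Hilbert symbols. Lyczak, Mitankin
and Uppal \cite{LMU} have since extended the determination of the Brauer group
to all diagonal affine cubic surfaces.

None of these ingredients is needed here. We normalise Brauer classes so that
they vanish at one point $O$ at infinity, and we choose local points on curves
through~$O$. The identities \eqref{eq:ryley} and \eqref{eq:six} supply rational
curves on which every normalised class is zero. A plane section meeting infinity
only at~$O$ supplies an elliptic curve on which evaluation is a homomorphism. As
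for ramification at infinity, all that we need follows from the fact that the
curve at infinity has six points over~$\F_5$.

Two ideas are borrowed. Lemma~\ref{lem:line}, its application to the point~$O$,
and the interpretation of a residue as an isogeny come from \cite[\S3]{CTW}. The
use of local duality on a plane section, at a prime where the surface reduces to
a cone, is due to Colliot-Th\'el\`ene, Kanevsky and Sansuc
\cite[Prop.~2]{CTKS}. Bright \cite[\S3]{Bri} showed how to carry it out without
generators, by reducing the $27$ lines onto the nine flexes.
Lemma~\ref{lem:inj} is a special case of his results, and we include a direct
proof based on his idea.

Section~\ref{sec:Q} sets up the normalisation and bounds the residues at
infinity. Section~\ref{sec:q} shows that the invariants of order~$3$ can be
adjusted at a single prime. The theorem is stated and proved in
Section~\ref{sec:Z} (Theorem~\ref{thm:main}). Section~\ref{sec:rem} contains an
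example and a comparison with \cite{CTW}.

\bigskip
\emph{Notation.} We fix a nonzero integer $a$ and $b\in\{1,2\}$. Let
$\sU\subset\A^3_\Z$ be the scheme $x^3+y^3+bz^3=a$, let $U$ be its generic
fibre, and let $X\subset\PP^3_\Q$ be the smooth surface $x^3+y^3+bz^3=at^3$. The
curve at infinity $D=X\setminus U$ is the plane cubic $x^3+y^3+bz^3=0$. We view
it as an elliptic curve whose origin is the flex $O=[1:-1:0:0]$.

\section{Over the rationals}\label{sec:Q}

We use the following standard facts, for which see \cite[\S6]{Gro} and
\cite[Ch.~3 and~5]{CTS}. Let $k$ be a field of characteristic~$0$. Then
$\Br(\A^1_k)=\Br(k)$. If $Z$ is a smooth divisor in a smooth $k$-variety $Y$,
there is an exact residue sequence
\begin{equation}\label{eq:res}
0\longrightarrow\Br(Y)\longrightarrow\Br(Y\setminus Z)
\overset{\partial}{\longrightarrow}H^1(Z,\Q/\Z).
\end{equation}
It is compatible with pull-back by morphisms transverse to~$Z$, and it passes to
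the henselisation of $Y$ at a point. Finally, the groups $\Br(-)$ and
$H^1(-,\Q/\Z)$ of a henselian local ring agree with those of its residue field.

\begin{lem}\label{lem:line}
Let $\alpha\in\Br(U)$ have residue $m\in H^1(D,\Q/\Z)$. If a line
$\ell\subset X_k$ defined over $k$ meets $D$ at $F\in D(k)$, then $m(F)=0$ in
$H^1(k,\Q/\Z)$. Moreover, $m(O)=0$ in $H^1(\Q,\Q/\Z)$.
\end{lem}

\begin{proof}
The line meets $D$ transversally and only at $F$. Hence $m(F)$ is the residue at
$F$ of the restriction of $\alpha$ to $\ell\setminus\{F\}\simeq\A^1_k$. This
restriction is constant, so $m(F)=0$.

Apply this to the line $x+y=0$, $z=\theta t$, where $\theta$ is the real cube
root of $a/b$. It shows that the cyclic extension of $\Q$ defined by $m(O)$ is
contained in $\Q(\theta)$. As $\Q(\theta)$ is either $\Q$ or a non-Galois cubic
field, this extension is trivial.
\end{proof}

Let $R$ be the henselisation of the local ring of $X$ at~$O$, and let
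$\tau=t/x\in R$ be the local equation of~$D$. For $\alpha\in\Br(U)$, the image
of $\alpha$ in $\Br(R[1/\tau])$ has residue $m(O)=0$ in
$H^1(R/\tau R,\Q/\Z)=H^1(\Q,\Q/\Z)$. It therefore lies in $\Br(R)=\Br(\Q)$. This
defines a retraction $\Br(U)\to\Br(\Q)$, and so
\[
\Br(U)=\Br(\Q)\oplus B,\qquad\text{where}\quad
B=\ker\bigl(\Br(U)\to\Br(R[1/\tau])\bigr).
\]
The elements of $B$ are the normalised classes of the introduction. We write
$B[2]$ for the subgroup killed by~$2$, and we put
$B_X=B\cap\Br(X)\simeq\Br(X)/\Br(\Q)$.

\begin{lem}\label{lem:curve}
Let $C$ be a smooth connected curve over a field $k$ of characteristic~$0$, let
$o\in C(k)$, and let $g:C\to X$ be a morphism with $g(o)=O$ and
$g(C)\not\subset D$. Let $\alpha\in B$. Assume that
$g(C\setminus\{o\})\subset U$ or that $\alpha\in B_X$. Then $g^*\alpha$ belongs
to $\Br(C)$ and vanishes at~$o$. In particular, if $C=\A^1_k$, then
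$g^*\alpha=0$.
\end{lem}

\begin{proof}
In both cases $g^*\alpha\in\Br(C\setminus\{o\})$. Let $R'$ be the henselisation
of the local ring of $C$ at~$o$. The homomorphism $R\to R'$ induced by $g$ does
not kill $\tau$, so $g^*\alpha$ vanishes over the fraction field of~$R'$. By
\eqref{eq:res}, it extends across $o$ and is zero in $\Br(R')$, hence zero
at~$o$. The last assertion follows from $\Br(\A^1_k)=\Br(k)$.
\end{proof}

\begin{prop}\label{prop:five}
We have $2B\subset B_X$. If $b=1$, then $B=B_X$.
\end{prop}

\begin{proof}
Let $\alpha\in B$ have residue $m$, of order~$n$. By \eqref{eq:res} we must show
that $n$ divides~$2$, and that $n=1$ if $b=1$. The class $m$ defines a connected
cyclic \'etale cover $\pi:D'\to D$ of degree~$n$, which splits completely above
any point where $m$ vanishes. Since $m(O)=0$, there is a rational point
above~$O$. With this point as origin, $D'$ is an elliptic curve over $\Q$ and
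$\pi$ is an isogeny.

Let $k=\Q_5(\sqrt[3]5)$. Every unit of $\Z_5$ is a cube, so $a$ and $b$ are
cubes in~$k$. After rescaling $z$ and $t$, the surface $X_k$ has equation
$x^3+y^3+z^3=t^3$. It contains the line $x+y=0$, $z=t$ and the two lines
obtained from it by permuting $x,y,z$. These three lines meet $D$ in three
collinear flexes, one of which is $O$, that is, in a subgroup of order $3$
of~$D(k)$. By Lemma~\ref{lem:line}, the inverse image of this subgroup in
$D'(k)$ has order~$3n$.

Now $D$ has good reduction at~$5$. It has $6$ points over $\F_5$, as many as a
line, because cubing permutes~$\F_5$. Both properties pass to the isogenous
curve $D'$ \cite[Cor.~VII.7.2, Ex.~5.4]{Sil}. The field $k$ has residue field
$\F_5$ and ramification index $3<5-1$, so reduction is injective on the torsion
of $D'(k)$ \cite[Th.~IV.6.1, Prop.~VII.2.2, Prop.~VII.3.1]{Sil}. Thus $3n$
divides~$6$.

If $n=2$, the kernel of the dual isogeny contains a rational point of order $2$
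of~$D$. Negation on $D$ exchanges $x$ and $y$, so this point satisfies $x=y$ and
$2x^3+bz^3=0$. This is impossible when $b=1$.
\end{proof}

\section{Over a local field}\label{sec:q}

Throughout this section, $q$ is a prime number such that
\begin{equation}\label{eq:q}
q\nmid 3b\qquad\text{and}\qquad 3\nmid v_q(a).
\end{equation}
In particular $q$ divides~$a$.

\begin{prop}\label{prop:adjust}
The group $B_X$ is killed by~$3$. For every nonzero homomorphism
$\chi:B_X\to\Q/\Z$, there is a point $M\in\sU(\Z_q)$ such that
\[
\inv_q\alpha(M)=\chi(\alpha)\ \text{ for all }\alpha\in B_X,\qquad
\alpha(M)=0\ \text{ for all }\alpha\in B[2].
\]
\end{prop}

We shall find $M$ on the section $E$ of $X_{\Q_q}$ by the plane $t=x+y$. In the
coordinates $[x:y:z]$, this is the cubic
\[
x^3+y^3+bz^3=a(x+y)^3 .
\]
It has the same reduction $\widetilde D$ modulo $q$ as~$D$, and $\widetilde D$
is smooth. So $E$ is an elliptic curve with origin $O$ and good reduction. It
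meets $D$ only at~$O$. Likewise, the only point of $\widetilde D$ where $x+y$
vanishes is the origin. Hence \emph{every point of $E(\Q_q)$ outside the kernel
of reduction lies in $\sU(\Z_q)$}.

\begin{lem}\label{lem:inj}
The group $B_X$ is finite and killed by~$3$, and the restriction map
$B_X\to\Br(E)$ is injective.
\end{lem}

\begin{proof}
Fix an embedding $\Qbar\subset\Qbar_q$, and put $\Xbar=X_{\Qbar}$ and
$P=\Pic(\Xbar)$. As for any smooth cubic surface, $P$ is torsion-free and
generated by the $27$ lines, and $\Br(\Xbar)=0$. The Hochschild--Serre spectral
sequence therefore embeds $B_X$ in $H^1(\Q,P)$ (see \cite[Ch.~IV and~VI]{Man}).

Let $\omega$ be a primitive cube root of unity and let $z'=\sqrt[3]b\,z$. The
$27$ lines are given by
\[
x+\omega^iy=0,\qquad z'=\omega^j\sqrt[3]a\,t\qquad(i,j\in\Z/3\Z)
\]
and by the equations obtained from these by permuting $x,y,z'$. Three of them
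pass through each of the nine flexes $F\in D[3]$. These three form the section
of $\Xbar$ by a plane $\lambda_F(x,y,z)=0$, where $\lambda_F$ (for instance
$x+\omega^iy$) is the equation of the tangent to $D$ at~$F$.

Put $K=\Q(\omega,\sqrt[3]b)$, $L=K(\sqrt[3]a)$ and $G=\Gal(L/\Q)$. The lines are
defined over $L$ and $P$ is torsion-free, so $H^1(\Q,P)=H^1(G,P)$. By
\eqref{eq:q}, the normal subgroup $I=\Gal(L/K)$ has order $3$ and is the inertia
group at~$q$. A generator $\sigma$ of $I$ cyclically permutes the three lines
through each flex. Thus $1+\sigma+\sigma^2$ maps $P$ into $\Z h$, where $h$ is
the class of a plane section. It follows that $3P^I\subset\Z h$. Hence $G$ acts
trivially on the torsion-free group $P^I$, and $H^1(G/I,P^I)=0$. By
inflation--restriction we obtain injections
\begin{equation}\label{eq:inj}
B_X\hookrightarrow H^1(G,P)\hookrightarrow H^1(I,P).
\end{equation}
This proves the first assertion.

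Consider the map
\[
s:P\longrightarrow\Pic(E_{\Qbar_q})\longrightarrow
\Pic(\widetilde D_{\overline{\F}_q})
\]
given by restriction followed by reduction. We claim that $\ker s=(\sigma-1)P$.
A line through the flex $F$ meets $E$ in one point. This point satisfies
$\lambda_F=0$, so it reduces to the flex $\widetilde F$ of~$\widetilde D$. Thus
$s$ factors through $P/(\sigma-1)P$, and sends the common class $[F]$ of the
three lines through $F$ to the class of~$\widetilde F$. In $P/(\sigma-1)P$ we
have
\[
[F]+[F']+[F'']=h\qquad\text{whenever }F+F'+F''=0\text{ in }D[3].
\]
This is clear if the three flexes coincide. Otherwise they are distinct and
collinear. A line through $F$ meets the plane $\lambda_{F'}=0$, so it meets a
line through~$F'$. The plane spanned by these two lines contains $F''$. It
therefore cuts out on $\Xbar$ a third line through $F''$, which gives the
relation.

Consequently $F\mapsto[F]-[O]$ is a homomorphism from $D[3]$ onto the subgroup
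of classes of degree $0$ in $P/(\sigma-1)P$. Its composite with $s$ is
injective, because the nine flexes remain distinct modulo~$q$. Since $s$
preserves degrees, the claim follows.

Now let $\alpha\in B_X$ vanish on $E$, and let $\xi:G\to P$ be a cocycle
representing it. By functoriality of the spectral sequence, $\xi$ induces a
coboundary $\Gal(\Qbar_q/\Q_q)\to\Pic(E_{\Qbar_q})$. Inertia acts trivially on
$\Pic(\widetilde D_{\overline{\F}_q})$, so $s(\xi_\sigma)=0$. By the claim
$\xi_\sigma\in(\sigma-1)P$, which means that $\xi$ is trivial in $H^1(I,P)$.
Then $\alpha=0$ by~\eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:adjust}]
Tate's local duality theorem, in the form given by Lichtenbaum \cite{Lic}, states
that for an elliptic curve $(E,O)$ over $\Q_q$ the pairing
\[
E(\Q_q)\times\{\beta\in\Br(E):\beta(O)=0\}\longrightarrow\Q/\Z,\qquad
(N,\beta)\longmapsto\inv_q\beta(N)
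\]
is biadditive and nondegenerate. By Lemma~\ref{lem:curve}, every $\alpha\in B$
restricts to an element of the second factor. So $N\mapsto\inv_q\alpha(N)$ is a
homomorphism on $E(\Q_q)$.

By Lemma~\ref{lem:inj}, the group $B_X$ is finite and killed by~$3$, and none of
its nonzero elements vanishes on all of $E(\Q_q)$. Hence
$E(\Q_q)\to\Hom(B_X,\Q/\Z)$ is surjective. Choose $N$ mapping to $\chi$, and put
$M=4N$. Then $M$ maps to $4\chi=\chi$, and every class in $B[2]$ vanishes
at~$M$. The kernel of reduction is a pro-$q$ group, hence $3$-divisible, so it
maps to zero. As $\chi\ne0$, the point $M$ lies outside this kernel, and
therefore $M\in\sU(\Z_q)$.
\end{proof}

\section{Over the integers}\label{sec:Z}

\begin{thm}[Colliot-Th\'el\`ene--Wittenberg]\label{thm:main}
Let $a$ be a nonzero integer and let $b\in\{1,2\}$. If $b=1$, assume that
$a\not\equiv\pm4\pmod 9$. Then some family $(M_p)\in\prod_p\sU(\Z_p)$ is
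orthogonal to $\Br(U)$. In other words, there is no Brauer--Manin obstruction to
solving $x^3+y^3+bz^3=a$ in integers.
\end{thm}

\begin{proof}
Suppose first that no prime satisfies \eqref{eq:q}. Then $a=cr^3$, where
$r\in\Z$ and $c$ is a positive divisor of~$9b^2$. The form $x^3+y^3+bz^3$
represents $c$ over~$\Z$. Indeed, if $6\mid c$, then $b=2$ and \eqref{eq:six}
applies. If $c=9$, take $(2,1,0)$. In the remaining cases $c\le 2+b$, and one
can take $x,y,z\in\{0,1\}$. So $\sU(\Z)\neq\emptyset$, and the theorem holds.

From now on we fix a prime $q$ satisfying \eqref{eq:q}. By
Propositions~\ref{prop:five} and~\ref{prop:adjust} we have $2B\subset B_X$ and
$6B=0$. Writing $\alpha=4\alpha-3\alpha$, we obtain
\begin{equation}\label{eq:dec}
\Br(U)=\Br(\Q)\oplus B_X\oplus B[2].
\end{equation}

\begin{lem}\label{lem:points}
There is a family $(M_p)\in\prod_p\sU(\Z_p)$ such that $B[2]$ vanishes at every
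$M_p$ and all of $B$ vanishes at~$M_q$.
\end{lem}

\begin{proof}
Each parametrisation $g(u)$ below extends to a morphism $g:\A^1\to X$, since $X$
is projective. In each case $u\,g(u)$ takes at $u=0$ a nonzero value
proportional to $(1,-1,0)$, so that $g(0)=O$.

\smallskip
\emph{The case $b=1$.} Here $B=B_X$ and $B[2]=0$. Put $w=au^3/9$. By
\eqref{eq:ryley}, the curve
\[
g(u)=\frac{(w^3-1,\ 1+3w-w^3,\ 3w+3w^2)}{u\,(1+w+w^2)}
\]
lies on~$X$. By Lemma~\ref{lem:curve}, the group $B$ vanishes at $M_q=g(1)$.
This point is in $\sU(\Z_q)$ because $a/9\in q\Z_q$.

At the other places any integral point will do. Real points clearly exist. For
$p=3$, the hypothesis on $a$ gives $y,z\in\{0,\pm1\}$ with
$a-y^3-z^3\equiv\pm1\pmod9$, and such a number is a cube in~$\Z_3$. For
$p\ne3$, Hensel's lemma reduces us to finding a nonzero solution modulo~$p$. If
$p\mid a$, take $(1,-1,0)$. Otherwise, use the Cauchy--Davenport inequality
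$|S+T|\ge\min(p,|S|+|T|-1)$ for nonempty $S,T\subset\F_p$ \cite{Dav}. As $\F_p$
contains at least $(p+2)/3$ cubes, it shows that every element of $\F_p$ is a
sum of three cubes.

\smallskip
\emph{The case $b=2$.} Put $w=au^2/6$. By \eqref{eq:six}, the curve
\[
g(u)=(w+u^{-1},\ w-u^{-1},\ -w)
\]
maps $\A^1\setminus\{0\}$ into~$U$. By Lemma~\ref{lem:curve}, the group $B$
vanishes at~$g(1)$. We take $M_p=g(1)$ whenever $a/6\in\Z_p$, in particular for
$p=q$ and $p=\infty$.

There remain the primes $p\in\{2,3\}$ that do not divide~$a$. For these,
$a=cr^3$ with $r\in\Z_p^*$ and $c\in\{1,2,4\}$. If $c=2$ or $c=4$, we use over
$\Q_p$ the curve
\[
g(u)=r\,(u^{-1},\,-u^{-1},\,1)\quad\text{or}\quad
g(u)=r\,(u^{-1}+2u-2u^2,\ -u^{-1}-2u-2u^2,\ 2+2u^2)
\]
respectively. Both map $\A^1\setminus\{0\}$ into~$U$; on the second,
$x^3+y^3=r^3\bigl(4-16(1+u^2)^3\bigr)$. Again $B$ vanishes at the integral point
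$M_p=g(1)$.

If $c=1$, we take $M_p=(r,0,0)$. Over the cubic extension $k=\Q_p(\rho)$, where
$\rho^3=2$, the surface $U$ contains the two affine lines
\[
\{x+y=0,\ \rho z=r\}\qquad\text{and}\qquad\{x=r,\ y+\rho z=0\},
\]
which meet at $(r,-r,r/\rho)$. A class $\alpha\in B$ is zero on the first line,
by Lemma~\ref{lem:curve}. It is constant on the second, hence zero there too.
The second line contains $M_p$, so $\alpha(M_p)$ is split by~$k$. Thus
$3\alpha(M_p)=0$, and $\alpha(M_p)=0$ if $\alpha\in B[2]$.
\end{proof}

Take $(M_p)$ as in the lemma, and define $\chi:B_X\to\Q/\Z$ by
\[
\chi(\alpha)=-\sum_{p\ne q}\inv_p\alpha(M_p).
\]
If $\chi=0$, keep the family as it is. If $\chi\ne0$, replace $M_q$ by the point
$M$ given by Proposition~\ref{prop:adjust}. In both cases the resulting family
is orthogonal to $B_X$ and to~$B[2]$. It is orthogonal to $\Br(\Q)$ by global
reciprocity, and hence to $\Br(U)$ by~\eqref{eq:dec}.
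\end{proof}

\section{An example and a remark}\label{sec:rem}

\begin{example}
Suppose that $b=2$, that $a$ is even and that $a\not\equiv\pm1\pmod 9$. Then the
case $c=1$ does not arise in the construction of Lemma~\ref{lem:points}, so all
of $B$ vanishes at every~$M_p$. For such $a$, the theorem therefore follows from
Lemmas~\ref{lem:line} and~\ref{lem:curve} and the parametrisations alone. For
instance, on $x^3+y^3+2z^3=148$, the family
\[
M_p=\Bigl(\frac{77}3,\frac{71}3,-\frac{74}3\Bigr)\ \text{ for }p\neq3,\qquad
M_3=\sqrt[3]{37}\,(1,-5,4)
\]
is orthogonal to the whole Brauer group.
\end{example}

\begin{rmk}
Proposition~\ref{prop:five} takes the place of the study of isogeny classes in
\cite[\S3]{CTW}. Section~\ref{sec:q} takes the place of the explicit classes of
order $3$ and of the purity arguments in mixed characteristic. The curves of
Lemma~\ref{lem:points} take the place of the quaternion algebra and of its local
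evaluations.

The explicit method of \cite{CTW} gives information beyond
Theorem~\ref{thm:main}, which we do not recover. For example, it shows that
$B[2]$ has order exactly $2$ when $b=2$, and that this group obstructs strong
approximation \cite[\S3, \S5.2]{CTW}. In particular, the factor $2$ in
Proposition~\ref{prop:five} cannot be removed.
\end{rmk}

\end{document}
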